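# An Impossibility Theorem for Two-Parameter Barcodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Generalized Persistence Diagram (GPD) assigns a signed barcode to every finitely presented two-parameter persistence module. It is stable, and it returns the usual barcode whenever one exists. Kim, Kim and Lee showed that it can have super-polynomial size. This leaves the hope that a better definition would be small.

We show that the obstruction does not depend on the definition. Consider any rule that assigns signed barcodes to modules and is correct on interval-decomposable ones. Suppose that its bars begin and end at filtration values, and that it varies continuously with these values. Then the rule produces $2^{\Omega(n)}$ distinct bars on a graph bifiltration with $n$ simplices. The bound is optimal up to the constant in the exponent, and neither hypothesis can be dropped. If bars may end anywhere, we prove the bound $2^{\Omega(\sqrt n)}$ for every rule that is Lipschitz for the erosion distance with constant less than $2$. Finally, under one further monotonicity hypothesis, the growth is typical. On the complete graph with $n$ vertices and two independent random weights per edge, every such rule produces $\exp(n^{1/6-o(1)})$ bars with high probability.

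## 1 Introduction

**Barcodes in two parameters.** The barcode of a one-parameter filtration is small and stable, and its endpoints are filtration values. Over $\mathbb R^2$, a persistence module need not be a direct sum of interval modules [9], and in general no multiset of regions accounts for its ranks [6, Section 4.1]. A standard response is to allow bars with negative multiplicities. Two prominent *signed barcodes* agree with the usual barcode on all interval-decomposable modules. One is the Generalized Persistence Diagram (GPD) [14, 17]. The other is the spread-Euler characteristic, which comes from resolutions by interval modules [1, 5].

**Size of the GPD.** Kim, Kim and Lee [13] constructed bifiltrations with $O(k^2)$ simplices whose GPDs have at least $2^k$ distinct bars. They concluded by calling for ways to compute the GPD, or an invariant approximating it, directly. Bauer, Brüstle and Scoccola [3, Section 7] conjecture that both the GPD and the spread-Euler characteristic have exponential size.

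**Changing the definition.** A lower bound for one invariant does not say whether the problem lies in that invariant or in the task. The argument of [13] evaluates a particular Möbius function, and a different definition might avoid the resulting inclusion–exclusion. We therefore consider all rules at once.

A *barcode construction* is any rule that assigns a signed barcode to each module and is correct on interval-decomposable modules. It is *anchored* if its bars begin and end at filtration values. It is *continuous* if its output varies continuously, in a weak sense, when these values move. Definition 1 makes this precise. We do not require the rule to be additive or computable, and its bars may be arbitrary subsets of the plane.

> **Question.** Is there an anchored, continuous barcode construction for two-parameter persistence whose size is polynomial in the size of the input?

**Our contributions.**

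1. The answer is no (Theorem 6). A single family of modules, with presentations of size $n$ and pointwise dimension at most $4$, forces $2^{\Omega(n)}$ bars from every such construction. These modules arise from graphs and from sublevel-Rips bifiltrations (Corollary 8). The bound is tight, and any two of the three requirements can be met (Proposition 10).
2. The same family applies to every rule on finite grids that commutes with restriction to subgrids (Corollary 9). In particular, both invariants in the conjecture of [3] have exponential size.
3. Anchoring can be replaced by a quantitative form of stability. Every barcode construction that is $\lambda$-Lipschitz for the erosion distance, with $\lambda<2$, has worst-case size $2^{\Omega(\sqrt n)}$ (Theorem 11).
4. The growth occurs on random input. Every anchored, continuous and monotone construction, including the GPD, has stretched-exponential size on a randomly bifiltered complete graph, with high probability (Theorem 13).

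The idea behind Theorem 6 is that one module can degenerate to exponentially many interval-decomposable modules. Anchoring and continuity force its signed barcode to remember something about each of them. We arrange for this information to be the parity function, which has no short representation by conjunctions.

**Other related works.** Signed barcodes made of rectangles or hooks have polynomial size, and the hook version is bottleneck stable [7, 8]. They do not return the barcode of a general interval module. Keeping only the interval summands of a module gives a small barcode, but decompositions are unstable [4]. The survey [3] also contains a no-go result, about bottleneck stability. We know of no earlier lower bound on size that applies to a whole class of invariants.

The form of our main theorem is modeled on Kleinberg's impossibility theorem for clustering [15]. The behavior of Möbius inversion under coarsening of grids is studied in [12, 13], and Lemma 5 plays a similar role here. Lemma 7 is due, in a stronger form, to Basu, Bhatnagar, Gopalan and Lipton [2]. Lemma 12 isolates the inclusion–exclusion computation of [13]. Long cycles in nearly critical random graphs were studied by Łuczak [16]. We include proofs of the versions we use.

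**Organization.** Section 2 states the axioms. Section 3 proves the impossibility theorem, Section 4 treats constructions that are not anchored, and Section 5 treats random bifiltrations. Section 6 lists what remains open.

## 2 Preliminaries

**Modules and deformations.** Fix a field $\mathbb F$. A *module* is a finitely presented functor from the poset $\mathbb R^2$ to $\mathbb F$-vector spaces. An *interval* is a nonempty, order-convex, order-connected subset $I$, and $\mathbb F_I$ is its interval module. A module is *interval-decomposable* if it is a direct sum of interval modules. The multiset of these intervals is its *barcode*. We write $d_I$ for the interleaving distance.

For $p,q\in\mathbb R^2$, we write $p<q$ if both coordinates increase strictly, $p\vee q$ for the join, and $[p,q]$ for the rectangle between them. For $t\in\mathbb R$, put $p+t:=p+(t,t)$. Let $[k]:=\{1,\dots,k\}$.

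A *presentation* consists of finitely many generators and relations, each with a *grade* in $\mathbb R^2$. A relation is a linear combination of generators whose grades are at most its own. The presented module takes at $p$ the span of the generators of grade at most $p$, modulo the relations of grade at most $p$. The *size* of a presentation is its number of generators and relations. Its *grid* is the set of horizontal and vertical lines through the grades. The grid of a minimal presentation depends only on the module, and is contained in the grid of every other presentation.

A grid cuts the plane into *faces*: points, open segments or rays, and open rectangles, possibly unbounded.

A *deformation* $(M_t)_{t\in[0,1]}$ is a family of presentations with fixed generators and relations, whose grades vary continuously. Along a deformation, $d_I(M_t,M_{t_0})\to0$ as $t\to t_0$.

**Signed barcodes and probes.** A *signed barcode* is a finitely supported function $\beta$ from the subsets of $\mathbb R^2$ to $\mathbb Z$. The sets in its support are its *bars*, and its *size* $\|\beta\|$ is their number. For $T\subseteq\mathbb R^2$, the signed number of bars containing $T$ is
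$$\beta[T]:=\sum_{J\supseteq T}\beta(J).$$
Let $I^\varepsilon:=I+[-\varepsilon,\varepsilon]^2$. The *erosion distance* [10, 17] is
$$d_E(\beta,\beta'):=\inf\{\varepsilon>0:\ \beta[I^\varepsilon]\le\beta'[I]\text{ and }\beta'[I^\varepsilon]\le\beta[I]\text{ for all intervals }I\}.$$

A *probe* is an interval $T$ given as a finite union of rectangles $[p,q]$ with $p<q$, such that no line carries both a left or bottom side and a right or top side. The lines carrying these sides are the *lines of $T$*. Moving them slightly gives another probe. For small $\varepsilon>0$, moving every side inward by $\varepsilon$ gives a probe $T^{-\varepsilon}$ with $(T^{-\varepsilon})^\varepsilon=T$. We use the following observation repeatedly.

> $(\ast)$ If the lines of a probe move without meeting the lines of a grid, the set of faces that the probe meets does not change. So a union of faces contains the probe throughout the motion or never.

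**Definition 1.** A *barcode construction* $D$ assigns a signed barcode $D(M)$ to each isomorphism class of modules, so that $D(M)$ is the barcode of $M$ whenever $M$ is interval-decomposable. We say that $D$ is

1. *anchored* if every bar of $D(M)$ is a union of faces of the grid of a minimal presentation of $M$;
2. *continuous* if, for every deformation $(M_t)$ and every $t_0$, there is a finite set $\mathcal L$ of lines such that, for each probe $T$ with no line in $\mathcal L$, we have $D(M_t)[T]=D(M_{t_0})[T]$ for all $t$ close enough to $t_0$;
3. *monotone* if $D(M)[T']\le D(M)[T]$ for all modules $M$ and all probes $T\subseteq T'$.

Monotonicity is used only in Section 5. Continuity involves no modulus and no uniformity, and it follows from the usual notion of stability.

**Lemma 2.** *Suppose that, for each $M$, the bars of $D(M)$ are unions of faces of some finite grid. If $d_E(D(M_t),D(M_{t_0}))\to0$ as $t\to t_0$ along every deformation, then $D$ is continuous.*

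*Proof.* Let $\mathcal L$ be such a grid for $M_{t_0}$, and let $T$ have no line in $\mathcal L$. For $t$ close to $t_0$, there is a small $\varepsilon>0$ with
$$D(M_{t_0})[T^\varepsilon]\le D(M_t)[T]\le D(M_{t_0})[T^{-\varepsilon}].$$
By $(\ast)$, both outer terms equal $D(M_{t_0})[T]$. ∎

**Example 3 (the GPD).** For an interval $I$, let $\mathrm{rk}_M(I)$ be the rank of the canonical map $\varprojlim M|_I\to\varinjlim M|_I$. The GPD is the signed barcode $\mathrm{dgm}_M$, with intervals as bars, such that $\mathrm{dgm}_M[I]=\mathrm{rk}_M(I)$ for all intervals $I$. For finitely presented modules over $\mathbb R^2$, it exists and its bars are unions of half-open cells of the grid of a minimal presentation [11; 13, Section 2]. It equals the barcode on interval-decomposable modules, $\mathrm{rk}_M$ is monotone, and $d_E(\mathrm{dgm}_M,\mathrm{dgm}_N)\le d_I(M,N)$ [10, 14]. So the GPD is anchored, continuous and monotone.

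**Remark 4.** Anchoring is automatic for a construction that uses only the order structure of the plane, that is, one that commutes with increasing reparametrizations of the two axes. A one-parameter group of reparametrizations fixing the grid of $M$ permutes the finitely many bars of $D(M)$. It fixes each bar, because $\mathbb R$ has no nontrivial finite quotient. Together, these groups act transitively on every face.

**Lemma 5 (Transport).** *Let $D$ be anchored and continuous, and let $T$ be a probe.*

1. *The number $D(M)[T]$ does not change when the lines of $T$ move without meeting the grid of a presentation of $M$.*
2. *If no grade of a deformation $(M_t)$ ever lies on a line of $T$, then $D(M_t)[T]$ is independent of $t$.*

*Proof.* The first item is $(\ast)$. For the second, fix $t_0$. For $t$ near $t_0$, the lines of $T$ stay at distance more than some $\eta>0$ from the parallel grid lines of $M_t$. Move the lines of $T$ by less than $\eta$ to obtain a probe $T'$ with no line in $\mathcal L$. By the first item, $D(M_t)[T]=D(M_t)[T']$, and the right side is constant near $t_0$. So $D(M_t)[T]$ is locally constant on $[0,1]$, hence constant. ∎

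## 3 Exponential Growth of Anchored Continuous Barcodes

**Theorem 6 (Impossibility theorem).** *For every $k\ge1$ there is a module $M$, with a presentation of size $32k+18$ and pointwise dimension at most $4$, such that every anchored continuous barcode construction $D$ satisfies*
$$\|D(M)\|\ge(3/2)^k-1.$$

A *conjunction* is a function on $\{0,1\}^k$ of the form $g_1(x_1)\cdots g_k(x_k)$, where each $g_i$ is one of $1$, $x$ and $1-x$.

**Lemma 7** (cf. [2])**.** *If $\chi(x)=(-1)^{x_1+\dots+x_k}$ is a real linear combination of $s$ conjunctions, then $s\ge(3/2)^k$.*

*Proof.* On functions $g:\{0,1\}\to\mathbb R$, consider the three linear functionals $g(0)$, $g(1)$ and $g(0)-g(1)$. Each of $1$, $x$ and $1-x$ is annihilated by exactly one of them, and $(-1)^x$ by none. Choosing one functional for each variable gives $3^k$ functionals on the functions of $k$ variables. All of them are nonzero on $\chi$, while exactly $2^k$ are nonzero on any given conjunction. Hence $s\,2^k\ge3^k$. ∎

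*Proof of Theorem 6.* Informally, two threads run along an antidiagonal staircase. At each of $k$ stations they can pass through either of two incomparable corners. One corner keeps the threads in place, and the other exchanges them.

**The modules.** For each $s\in[0,1]^k$ we define a presentation of a module $M^s$. Each generator has a *level* $j\in\{-1,0,\dots,2k+1\}$. The indices $b$ and $c$ range over $\{0,1\}$ and are added modulo $2$.

| Generator | Level $j$ | Grade |
|---|---|---|
| $a$ | $-1$ | $(j,-j)$ |
| $u_i^c$, for $0\le i\le k$ | $2i$ | $(j,-j)$ |
| $w_i^{0,c}$, for $1\le i\le k$ | $2i-1$ | $(j,\,-j+s_i)$ |
| $w_i^{1,c}$, for $1\le i\le k$ | $2i-1$ | $(j+1-s_i,\,-j)$ |
| $z$ | $2k+1$ | $(j,-j)$ |

The *linking relations* are
$$a=u_0^0,\qquad w_i^{b,c}=u_{i-1}^{c},\qquad w_i^{b,c}=u_i^{c+b},\qquad z=u_k^0.$$
Each is placed at the join of the grades of its two generators. In addition, every generator $g$ of level $j$ has three *killing relations* $g=0$. They are placed at the joins of the grade of $g$ with
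$$(j+2,-j),\qquad(j+1,-j+1),\qquad(j,-j+2).$$
There are $6k+4$ generators, $8k+2$ linking relations and $18k+12$ killing relations. All grades depend continuously on $s$. We set $M:=M^{(1/2,\dots,1/2)}$.

For integers $\alpha,\alpha'$, consider the block $[\alpha,\alpha+1)\times[\alpha',\alpha'+1)$. If $\alpha+\alpha'<0$, no generator is present in it. If $\alpha+\alpha'\ge2$, every generator that is present has been killed. So $M^s$ is supported on the *source blocks* $S_j$, with lower left corner $(j,-j)$, and the *sink blocks* $S_{j,j+1}$, with lower left corner $(j+1,-j)$. These blocks form a zigzag in which $S_j$ and $S_{j+1}$ both lie below $S_{j,j+1}$.

In $S_j$, only generators of level $j$ are present, and no relations. In $S_{j,j+1}$, only generators of levels $j$ and $j+1$ are present, together with the linking relations among them. For $-1\le j\le 2k$, one of these two levels is an even level $2i$, and each present generator of the other level is identified with exactly one $u_i^c$. So $u_i^0,u_i^1$ is a basis throughout this sink block. The two outer sink blocks are spanned by $a$ and by $z$. In particular, the pointwise dimension is at most $4$.

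**The probes.** For $x\in\{0,1\}^k$ and each level $j$, define $p_j\in S_j$ by
$$p_j:=(j,-j)+\begin{cases}(1/4,\,3/4)&\text{if }j=2i-1\text{ with }i\in[k]\text{ and }x_i=0,\\(3/4,\,1/4)&\text{if }j=2i-1\text{ with }i\in[k]\text{ and }x_i=1,\\(1/2,\,1/2)&\text{otherwise.}\end{cases}$$
For $-1\le j\le2k$, let $q_j:=p_j\vee p_{j+1}\in S_{j,j+1}$, and put
$$T_x:=\bigcup_{j=-1}^{2k}\Big([p_j-\tfrac18,\ q_j+\tfrac18]\ \cup\ [p_{j+1}-\tfrac18,\ q_j+\tfrac18]\Big).$$
We have $p_l-\frac18\le q_j+\frac18$ only for $l\in\{j,j+1\}$. Hence $T_x$ is convex. It is also connected, so it is a probe.

**Claim 1.** *For $x\in\{0,1\}^k$, the module $M^x$ is a direct sum of two interval modules. Exactly one of the two bars contains $T_x$ if $x_1+\dots+x_k$ is even, and neither does otherwise.*

*Proof.* All grades of $M^x$ are integral, so $M^x$ is constant on blocks. On $S_{2i-1}$ it has the basis $w_i^{x_i,0},w_i^{x_i,1}$, since the other two generators of that level have moved to the corner of a sink block. The structure maps are injective on these bases and send basis vectors to basis vectors.

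Let $\sigma_i:=x_1+\dots+x_i \bmod 2$, with $\sigma_0=0$. The basis vectors fall into two threads, indexed by $c\in\{0,1\}$. Thread $c$ consists of the vectors $u_i^{c+\sigma_i}$ and $w_i^{x_i,\,c+\sigma_{i-1}}$, together with $a$ if $c=0$ and $z$ if $c=\sigma_k$. Each thread spans an interval module supported on consecutive blocks of the zigzag, and $M^x$ is their direct sum. The probe $T_x$ runs from $S_{-1}$ to $S_{2k+1}$. So a bar contains it exactly when its thread contains both $a$ and $z$. ◁

**Claim 2.** *For every $x\in\{0,1\}^k$, we have $D(M)[T_x]=D(M^x)[T_x]$.*

*Proof.* Move $s$ linearly from $(1/2,\dots,1/2)$ to $x$. The only coordinates of grades that can be non-integral are the abscissa $j+1-s_i$ and the ordinate $-j+s_i$, for $j=2i-1$.

Suppose that $x_i=0$. Then the abscissa stays in $[j+\frac12,j+1]$, while the vertical lines of $T_x$ in that column are at $j+\frac18$ and $j+\frac38$. The ordinate stays in $[-j,-j+\frac12]$, while the horizontal lines of $T_x$ in that row are at $-j+\frac58$ and $-j+\frac78$. The case $x_i=1$ is the same with the two axes exchanged.

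No line of $T_x$ is integral. So no grade ever lies on a line of $T_x$, and Lemma 5 applies. ◁

**Claim 3.** *For every $J\subseteq\mathbb R^2$, the function $x\mapsto\mathbf 1[T_x\subseteq J]$ is zero or a conjunction.*

*Proof.* Of two consecutive levels, at most one has the form $2i-1$ with $i\in[k]$. So each rectangle of $T_x$ depends on at most one bit of $x$. The function is therefore a product of $\{0,1\}$-valued functions of at most one bit. ◁

Since $D(M^x)$ is the barcode of $M^x$, Claims 1 and 2 give
$$(-1)^{x_1+\dots+x_k}=2D(M)[T_x]-1=-1+2\sum_JD(M)(J)\,\mathbf 1[T_x\subseteq J].$$
By Claim 3, the right side is a combination of at most $\|D(M)\|+1$ conjunctions. Lemma 7 completes the proof. ∎

The proof uses the correctness of $D$ only on direct sums of two interval modules.

Recall that the *sublevel-Rips bifiltration* of a finite metric space $X$ with a function $\gamma:X\to\mathbb R$ takes at $(t,r)$ the Vietoris–Rips complex of $\gamma^{-1}(-\infty,t]$ at scale $r$.

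**Corollary 8.** *The bound of Theorem 6 is attained by the reduced $H_0$ of a bifiltered graph with $O(k)$ simplices, each born at a single grade. For every fixed $m\ge1$, it is also attained by $H_m$ of the sublevel-Rips bifiltration of a metric space with $O(k)$ points.*

*Proof.* Take one vertex for each generator of $M$, and a base vertex born below all grades. Take one edge for each linking relation. For each killing relation, add a path of length two from the generator to the base vertex. Assign the corresponding grades. The reduced $H_0$ of this graph is $M$.

Suspend the graph $m$ times, with the suspension points born together with the base vertex. This gives a bifiltered complex $K$ with $O(k)$ simplices and $H_m(K)\cong M$. Rescale the second axis affinely so that the grade $(\gamma(\sigma),r(\sigma))$ of every simplex $\sigma$ has $1<r(\sigma)<2$. The axioms are invariant under this change, so Theorem 6 holds for the rescaled module.

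Let $X$ be the set of simplices of $K$, with the function $\gamma$. Put $d(\sigma,\tau):=r(\tau)$ if $\sigma\subsetneq\tau$, and put all other distinct pairs at distance $2$. This is a metric, since all nonzero distances lie in $[1,2]$. For $r<2$, the sublevel-Rips complex at $(t,r)$ is the barycentric subdivision of $K_{(t,r)}$ together with isolated vertices. For $r\ge2$, it is a simplex or empty, and the rescaled module vanishes. So its $H_m$ is the rescaled module. ∎

Many invariants are defined on finite grids $P$, that is, products of two finite subsets of $\mathbb R$. For a subgrid $Q\subseteq P$, we restrict a signed barcode by replacing each bar $J$ with the connected components of $J\cap Q$.

**Corollary 9.** *Suppose that, for every finite grid $P$, a rule $D_P$ assigns to each $P$-module an integer combination of intervals of $P$. Suppose that it returns the barcode of interval-decomposable modules and commutes with restriction to subgrids. Then some module on a $(3k+3)\times(3k+3)$ grid, with a presentation of size $O(k)$, receives at least $(3/2)^k-1$ bars. This applies to the spread-Euler characteristic.*

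*Proof.* Let $Q_x$ be the grid spanned by the points $p_j$ chosen for $x$, and let $P$ be the grid spanned by all the $Q_x$. In the deformation of Claim 2, no coordinate of a grade meets a coordinate of $Q_x$. Hence $M|_{Q_x}\cong M^x|_{Q_x}$, which is a direct sum of two interval modules.

The set $Z_x$ of all the points $p_j$ and $q_j$ is connected in $Q_x$. So it lies in a bar $J\subseteq P$ if and only if it lies in one, necessarily unique, component of $J\cap Q_x$. Thus $D_P(M|_P)[Z_x]$ is $1$ when $x_1+\dots+x_k$ is even, and $0$ otherwise. Claim 3 holds for $Z_x$ as well, and Lemma 7 gives the bound.

The spread-Euler characteristic of a $P$-module $A$ is the unique integer combination $\chi_A$ of intervals such that
$$\dim\operatorname{Hom}(\mathbb F_I,A)=\sum_J\chi_A(J)\dim\operatorname{Hom}(\mathbb F_I,\mathbb F_J)\quad\text{for all intervals }I\subseteq P$$
[1, 5]. It therefore returns the barcode of an interval-decomposable module.

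Let $I$ be an interval of a subgrid $Q$. The left Kan extension of $\mathbb F_I$ to $P$ is the interval module on the set of points whose floor in $Q$ lies in $I$. By adjunction, the displayed identity for this interval reads
$$\dim\operatorname{Hom}(\mathbb F_I,A|_Q)=\sum_J\chi_A(J)\dim\operatorname{Hom}(\mathbb F_I,\mathbb F_J|_Q).$$
By uniqueness, $\chi_{A|_Q}$ is the restriction of $\chi_A$. ∎

We finish this section by showing that Theorem 6 is sharp.

**Proposition 10.** *There are barcode constructions of each of the following kinds, where $n$ is the size of a minimal presentation:*

1. *anchored and continuous, with at most $16^n$ bars;*
2. *anchored, with at most $n$ bars;*
3. *continuous, with at most $n$ bars.*

*Proof.* (1) Take the GPD. Its bars correspond to intervals of a grid with at most $n$ rows and $n$ columns. Each is a difference of two upsets, and there are at most $4^n$ upsets.

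(2) Take the interval summands of $M$. A minimal presentation of $M$ is the direct sum of minimal presentations of its indecomposable summands, which gives both assertions.

(3) Suppose that we move the lines of the grid of a presentation while weakly preserving their order. The new module is the composite of the old one with a monotone map. So this operation depends only on the module and the motion, and it preserves interval-decomposability.

If $M$ is not interval-decomposable, let $\delta$ be the least distance between two parallel lines of its minimal grid. Number the lines in each direction increasingly from $0$, and decrease the coordinate of the $i$-th line by $i\delta$. The resulting module $M^\flat$ has fewer lines in its minimal grid, and no more generators. Define $R(M):=M$ if $M$ is interval-decomposable, and $R(M):=R(M^\flat)$ otherwise. Let $D(M)$ be the barcode of $R(M)$. It has at most $n$ bars.

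Suppose that $M_\nu$ and $M_\infty$ are presented by the same generators and relations, and that the grades of $M_\nu$ converge to those of $M_\infty$. We show that $d_I(R(M_\nu),R(M_\infty))\to0$, by induction on the largest number of lines in the minimal grids of the $M_\nu$. It suffices to prove this along a subsequence of any given subsequence. So we may assume that the coordinates of the grades have the same order type for all finite $\nu$. All the modules are then obtained from $M_1$ by moving lines, and we may assume that the presentations of the $M_\nu$ are minimal.

If the $M_\nu$ are interval-decomposable, so is $M_\infty$, and the assertion is clear. Otherwise, the grades of $M_\nu^\flat$ converge. If no two lines of $M_\nu$ merge in the limit, the limiting module is $M_\infty^\flat$, and $M_\infty$ is not interval-decomposable. If two lines merge, then $\delta\to0$ and the limiting module is $M_\infty$. In both cases $R$ takes the value $R(M_\infty)$ on the limit, so the induction hypothesis applies.

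On interval-decomposable modules, $d_E\le d_I$ by Example 3. Lemma 2 now shows that $D$ is continuous. ∎

## 4 Super-Polynomial Growth Without Anchoring

Proposition 10(3) shows that continuity alone does not force large size. A good Lipschitz constant does, wherever the bars are allowed to end.

**Theorem 11.** *Let $D$ be a barcode construction such that $d_E(D(M),D(N))\le\lambda\,d_I(M,N)$ for some $\lambda<2$ and all modules $M,N$. For every $k\ge2$, there is a module $M$ with a presentation of size $k^2+k-1$ such that $\|D(M)\|\ge2^k-k-1$.*

The following lemma is used here and in Section 5.

**Lemma 12.** *Let $T_\emptyset,R_1,\dots,R_k\subseteq\mathbb R^2$, and put $T_A:=T_\emptyset\cup\bigcup_{i\in A}R_i$ for $A\subseteq[k]$. Suppose that a signed barcode $\beta$ satisfies, for some constant $c$,*
$$\beta[T_A]=c-|A|+\mathbf 1[A=[k]]\qquad\text{for all }A\subseteq[k].$$
*Then $\|\beta\|\ge2^k-k-1$.*

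*Proof.* Let $f(B)$ be the sum of $\beta(J)$ over the bars $J\supseteq T_\emptyset$ with $\{i:R_i\subseteq J\}=B$. Then $\beta[T_A]=\sum_{B\supseteq A}f(B)$, so
$$f(B)=\sum_{A\supseteq B}(-1)^{|A|-|B|}\beta[T_A].$$
If $|B|\le k-2$, the term $c-|A|$ contributes zero to this sum, and $f(B)=\pm1$. Each such $B$ therefore accounts for a different bar. ∎

*Proof of Theorem 11.* Let $V$ be spanned by $v_1,\dots,v_k$, subject only to $v_1+\dots+v_k=0$. For $A\subseteq[k]$, let $W_A:=\operatorname{span}\{v_i:i\in A\}$. Then
$$\dim V/W_A=k-1-|A|+\mathbf 1[A=[k]].\tag{1}$$
Put $c_i:=(10i,-10i)$ and $b:=(0,-10k-10)$, and let $\tau_i(p):=\max\{t:c_i+t\le p\}$.

Consider a family $K=(K_i)_{i\in[k]}$ of increasing, right-continuous filtrations $K_i(t)\subseteq V$ that vanish for $t<-1$. It defines a module
$$M_K(p):=V\Big/\sum_iK_i(\tau_i(p))\quad\text{for }p\ge b,$$
which is zero elsewhere. We use two facts about these modules.

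**(a)** If $K_i(t)\subseteq K_i'(t+\frac12)$ and $K_i'(t)\subseteq K_i(t+\frac12)$ for all $i$ and $t$, then the identity of $V$ induces a $\frac12$-interleaving of $M_K$ and $M_{K'}$.

**(b)** Suppose that one basis of $V$ contains a basis of every $K_i(t)$. Then $M_K$ is interval-decomposable, with one bar for each basis vector. Moreover, if $|t_i|\le2$ for all $i$ and $b\le o\le b+3$, then
$$D(M_K)\Big[\bigcup_i[o,c_i+t_i]\Big]=\dim V\Big/\sum_iK_i(t_i).$$
Indeed, the bar of a basis vector is a downset of $\{p\ge b\}$. It contains $c_i+t_i$ exactly when the vector is not in $K_i(t_i)$, because $\tau_j(c_i+t_i)\le-8$ for $j\ne i$.

Let $M:=M_K$, where $K_i(t)$ is $0$ for $t<0$, is $\mathbb Fv_i$ for $0\le t<1$, and is $V$ for $t\ge1$. It has a presentation with $k-1$ generators and $k+k(k-1)$ relations.

For $A\subseteq[k]$, let $T_A:=\bigcup_i[b+2,\ c_i+t_i]$, where $t_i=\frac12$ for $i\in A$ and $t_i=-1$ for $i\notin A$. These sets have the form required in Lemma 12. By (1), it suffices to show that $D(M)[T_A]=\dim V/W_A$ for every $A$.

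*Lower bound.* Define $K'_i(t):=0$ for $t<\frac12$ and $K'_i(t):=V$ for $t\ge\frac32$. For $\frac12\le t<\frac32$, let $K_i'(t)$ be $W_A$ if $i\in A$ and $V$ otherwise. By (a), we have $d_E(D(M),D(M_{K'}))\le\lambda/2<1$. So for some $\varepsilon\in(0,1)$,
$$D(M)[T_A]\ge D(M_{K'})[T_A^{\varepsilon}]=\dim V/W_A.$$
The equality is (b), since $t_i+\varepsilon\in(\frac12,\frac32)$ for $i\in A$ and $t_i+\varepsilon<0$ otherwise.

*Upper bound.* Choose $B\subseteq A$ such that $(v_i)_{i\in B}$ is a basis of $W_A$. Define $K''_i(t):=0$ for $t<-\frac12$ and $K''_i(t):=V$ for $t\ge\frac12$. For $-\frac12\le t<\frac12$, let $K''_i(t)$ be $\mathbb Fv_i$ if $i\in B$ and $0$ otherwise. Again (a) and (b) apply. So for some $\varepsilon\in(0,1)$,
$$D(M)[T_A]\le D(M_{K''})[T_A^{-\varepsilon}]=\dim V/W_A,$$
since $t_i-\varepsilon\in(-\frac12,\frac12)$ for $i\in A$ and $t_i-\varepsilon<-1$ otherwise. ∎

## 5 Super-Polynomial Growth on Random Bifiltrations

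Let $\mathcal G_n$ be the complete graph on $n$ vertices, bifiltered as follows. All vertices are born at the origin. Each edge $e$ is born at a grade $g_e$, and these grades are independent and uniform in $(0,1)^2$.

**Theorem 13.** *Fix $\eta>0$. With probability tending to $1$ as $n\to\infty$, every anchored, continuous and monotone barcode construction $D$ satisfies*
$$\|D(H_0(\mathcal G_n))\|\ge\exp(n^{1/6-\eta}).$$

We first show that the axioms determine many of the numbers $D(M)[T]$ when all generators have the same grade.

**Proposition 14 (Rigidity).** *Let $D$ be anchored, continuous and monotone. Let $T=\bigcup_j[o,q_j]$, where $(0,0)<o<q_j$ for all $j$. Let $M$ be presented by a basis of a vector space $V$, placed at the origin, and by relations whose grades are $>o$ and lie on no line of $T$. Let $W\subseteq V$ be the span of the relations whose grades lie in $T$. Then $D(M)[T]=\dim V/W$.*

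*Proof.* Call a presentation *admissible* if it has the form in the statement. Let $U$ be the span of all relations of $M$. Fix a point $g^\infty$ that is strictly larger than all grades and all $q_j$.

**Claim 1.** *Take an admissible presentation, and add a relation $v$ that lies in the span of its relations, at a grade $g>o$ on no line of $T$. Then the signed number of bars containing $T$ does not increase.*

*Proof.* Place $v$ first at a point larger than $g$, all grades and all $q_j$. This does not change the module. Slide $v$ to the left and then down until it reaches $g$. By Lemma 5(2), the number can change only when $v$ crosses a line of $T$. Since $v$ stays above $o$, such a line carries right or top sides.

Consider a vertical line with abscissa $X$; horizontal lines are treated in the same way. Choose $\varepsilon>0$ such that $[X-\varepsilon,X+2\varepsilon]$ contains no abscissa of another line of $T$ or of another grade. Let $N_\pm$ be the modules in which $v$ has abscissa $X\pm\varepsilon$. Let $T'\supseteq T$ be obtained by moving the line from $X$ to $X+2\varepsilon$. Then
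$$D(N_-)[T]=D(N_-)[T']=D(N_+)[T']\le D(N_+)[T],$$
by Lemma 5(1), Lemma 5(2) and monotonicity, in that order. ◁

*Upper bound.* Among the relations of $M$ with grade in $T$, keep only a basis of $W$. Discard all other relations, and complete this basis to a basis of $U$ by relations at $g^\infty$. The relations are now linearly independent, so the presented module is interval-decomposable. A basis vector killed at a grade $g$ gives a bar that contains $T$ exactly when $g\notin T$. Hence $\dim V/W$ bars contain $T$. Adding back the discarded relations gives a presentation of $M$. By Claim 1, $D(M)[T]\le\dim V/W$.

*Lower bound.* Let $g_0:=o+\varepsilon$, with $\varepsilon>0$ so small that $g_0$ is strictly below all $q_j$ and all grades of relations. Add to the presentation of $M$ a basis of $W$ at $g_0$, and a basis of $U$ at every grade of a relation outside $T$. At each point, the span of the relations present is now $0$, $W$ or $U$. A basis adapted to $W\subseteq U\subseteq V$ decomposes the new module into interval modules. The bars containing $T$ are exactly those of the basis vectors outside $W$. By Claim 1, $D(M)[T]\ge\dim V/W$. ∎

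*Proof of Theorem 13.* We may assume that $\eta<1/6$. Put
$$\varepsilon:=n^{-1/3+\eta/2},\qquad\ell:=n^{1/3-\eta},\qquad p:=(1-\varepsilon)/n,\qquad w:=\sqrt{2p}.$$
Let $\Delta:=\{(x,y):x,y>0,\ x+y<w\}$, a triangle of area $p$. The edges with grade in $\Delta$ form an Erdős–Rényi graph $G\sim G(n,p)$.

An *ear* of a cycle $C$ is a path between two distinct vertices of $C$ that uses no edge of $C$ and no other vertex of $C$. If $C$ has no ear in $G$, then no other cycle of $G$ shares an edge with $C$.

**Claim 1.** *With probability tending to $1$, the graph $G$ contains a cycle of length at least $\ell$ with no ear.*

*Proof.* Consider cycles of length $j\in[\ell,1/\varepsilon]$. Their expected number is
$$\mu=\sum_j\frac{n(n-1)\cdots(n-j+1)\,p^j}{2j}\ \ge\ \sum_j\frac1{16j}$$
for large $n$, because $j^2=o(n)$ and $(1-\varepsilon)^j\ge\frac14$. Since $(1/\varepsilon)/\ell=n^{\eta/2}$, we have $\mu\to\infty$.

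Given that one such cycle is present, its expected number of ears is at most
$$\sum_{m\ge1}j^2n^{m-1}p^m\le\frac{j^2}{n\varepsilon}\le\frac1{n\varepsilon^3}\to0.$$
So the number $Y$ of these cycles with no ear satisfies $\mathbb EY\ge(1-o(1))\mu$. Distinct cycles with no ear are edge-disjoint, so $\mathbb E[Y(Y-1)]\le\mu^2$. Therefore $\Pr(Y>0)\ge(\mathbb EY)^2/\mathbb E[Y^2]\to1$. ◁

Choose such a cycle $C$ as a function of the graph $G$ alone. Let $e_1,\dots,e_k$ be the edges of $C$ whose grades are maximal among the grades of the edges of $C$. Put $m:=\lfloor\sqrt\ell\rfloor$.

**Claim 2.** *With probability tending to $1$, we have $k\ge m/2$.*

*Proof.* Given $G$, the grades of the edges of $C$ are independent and uniform in $\Delta$, and there are at least $m^2$ of them. For $i\in[m]$, let
$$\Delta_i:=\{(x,y)\in\Delta:\ x>(i-1)w/m,\ y>(m-i)w/m\}.$$
These triangles are disjoint upsets of $\Delta$, each of relative area $1/m^2$. Any of them that contains a grade of $C$ therefore contains a maximal one.

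Each $\Delta_i$ contains no grade of $C$ with probability at most $1/e$. These events are pairwise negatively correlated, since $1-2/m^2\le(1-1/m^2)^2$. So the number of empty triangles has mean at most $m/e$ and variance at most $m$. Chebyshev's inequality proves the claim. ◁

Almost surely, the grades of distinct edges share no coordinate. Choose $\gamma>0$ smaller than one third of every gap between distinct coordinates on either axis, including $0$. Let $o:=(\gamma,\gamma)$ and $R_e:=[o,g_e+\gamma]$. Then $g_f\in R_e$ if and only if $g_f\le g_e$.

Let $E_0$ be the set of edges $e$ of $G$ such that $g_e\not\ge g_{e_i}$ for all $i$. For $A\subseteq[k]$, put
$$T_A:=[o,2o]\cup\bigcup_{e\in E_0}R_e\cup\bigcup_{i\in A}R_{e_i}.$$
The grades $g_{e_i}$ are pairwise incomparable, and $\Delta$ is a downset of the open quadrant. Hence the edges of $\mathcal G_n$ with grade in $T_A$ are exactly those of $E_A:=E_0\cup\{e_i:i\in A\}$.

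The module $H_0(\mathcal G_n)$ is presented by the vertices, at the origin, and one relation for each edge. By Proposition 14, $D(H_0(\mathcal G_n))[T_A]$ is the number of connected components of the graph with all $n$ vertices and edge set $E_A$.

The set $E_0$ contains all edges of $C$ other than $e_1,\dots,e_k$. Moreover, $C$ is the only cycle of $G$ through any $e_i$. So each added edge $e_i$ merges two components, unless it completes $C$. The number of components is therefore $c-|A|+\mathbf 1[A=[k]]$ for a constant $c$. Lemma 12 gives
$$\|D(H_0(\mathcal G_n))\|\ge2^k-k-1.$$
Since $k\ge m/2$ and $m=\lfloor n^{1/6-\eta/2}\rfloor$, this exceeds $\exp(n^{1/6-\eta})$ for large $n$. The events in Claims 1 and 2 do not involve $D$, so the bound holds for all $D$ simultaneously. ∎

## 6 Conclusion

The growth discovered in [13] is shared by every continuous extension of the barcode whose bars end at filtration values. The best possible worst-case size of such an extension is $2^{\Theta(n)}$, so the GPD is optimal up to the constant in the exponent. A small invariant must give up one of the three properties. It can fail to recover some interval decompositions, as rectangle and hook barcodes do. It can be discontinuous, as the interval summands are. Or it can move its bars away from the filtration values.

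We have not closed the last route completely. Theorem 11 excludes Lipschitz constants below $2$, and its proof cannot go further: the barcode of any one interval-decomposable approximant of $M$ used there is within erosion distance $1$ of all the others. Whether an unanchored construction of polynomial size can be Lipschitz with a larger constant remains open.

It would also be interesting to prove an analogue of Theorem 13 for random point clouds, for the sublevel-Rips, degree-Rips or multicover bifiltrations. Our proof uses the independence of the edge grades, which these models lack.
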